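\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lmax}{\ell_{\max}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\W}{\mathcal{W}}

\title{A Kernel with $\Ot(k^{5/4})$ Vertices for the\\ Rooted Directed $k$-Leaf Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An {\em out-branching} of a digraph is a spanning tree whose arcs all point away from one vertex, the {\em root}. The {\sc Rooted Directed $k$-Leaf} problem asks whether a digraph has an out-branching with a prescribed root and at least $k$ leaves. Daligault, Gutin, Kim and Yeo (2008) gave a kernel with $O(k)$ vertices for acyclic digraphs and asked whether the same is possible for all digraphs. The best published bound for all digraphs is $O(k^2)$, due to Daligault and Thomass\'e (2009). We give a deterministic kernel with $k^{5/4}(\log k)^{O(1)}$ vertices for all digraphs. It has $k^2(\log k)^{O(1)}$ arcs, and this exponent is optimal unless ${\rm NP}\subseteq{\rm coNP/poly}$. The kernel may increase the parameter. The structural theorem behind it also gives a $(1+\varepsilon)$-approximate kernel with $O(k/\sqrt{\varepsilon})$ vertices, which improves the bound $O(k/\varepsilon)$ of Kundu et al. (2026).
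\end{abstract}

\section{Introduction}

Let $D$ be a digraph and $r$ a vertex of $D$. An {\em out-branching} with {\em root} $r$ is a spanning tree of $D$ in which every arc is directed away from $r$. Its {\em leaves} are the vertices without children. The input of {\sc Rooted Directed $k$-Leaf} consists of $D$, $r$ and a parameter $k$, and the question is whether some out-branching with root $r$ has at least $k$ leaves. In {\sc Directed $k$-Leaf} the root may be chosen freely.

The undirected version of the problem has a kernel with a linear number of vertices \cite{estivill}. For digraphs much less is known. Fernau et al. \cite{fernau} showed that {\sc Directed $k$-Leaf} has no polynomial kernel unless the polynomial hierarchy collapses, while the rooted problem has a cubic one. Daligault, Gutin, Kim and Yeo \cite{dgky} found a kernel with $O(k)$ vertices for acyclic digraphs and asked for a linear kernel for the rooted problem in general. Daligault and Thomass\'e \cite{dt} reduced the general bound to $O(k^2)$ vertices. They repeated the question and pointed to long paths of 2-cycles as the obstacle. Bonamy et al. \cite{bonamy} obtained $O(k)$ vertices for digraphs whose underlying graph excludes a fixed minor. Very recently, Kundu et al. \cite{kundu} gave a $(1+\varepsilon)$-approximate kernel with $O(k/\varepsilon)$ vertices for all digraphs. This is guaranteed to be exact only when $\varepsilon$ is about $1/k$, and then it is again quadratic.

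In this paper we prove that {\sc Rooted Directed $k$-Leaf} has a kernel with $\Ot(k^{5/4})$ vertices and $\Ot(k^2)$ arcs on all digraphs (Theorem \ref{main}), where $\Ot$ hides polylogarithmic factors. The algorithm is deterministic and needs no complexity assumption. It does not reach the linear bound asked for in \cite{dgky}. On the way we improve the approximate kernel of \cite{kundu} to $O(k/\sqrt{\varepsilon})$ vertices (Theorem \ref{approx}).

The proof has two parts. By \cite{dt}, we may assume that $D$ consists of $O(k)$ vertices, which we call hubs, and $O(k)$ paths of 2-cycles, which send $O(k^2)$ arcs to the hubs (Section \ref{hubsec}). In the first part we show that, for every $L$, one can mark $O(kL)$ vertices near the ends of these paths so that some optimal solution has only $O(k/L^2)$ unmarked leaves on them (Section \ref{marksec}). Keeping the ends of such paths and contracting the middles is also the approach of \cite{kundu}. The new point is the square in the denominator.

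In the second part we deal with the remaining leaves exactly. We split the unmarked parts into pieces with about $B$ outgoing arcs each. A piece that contains no leaf behaves like one vertex. The few other pieces are not known in advance, so we build into the output digraph a device that selects them, reads their arcs from a table and makes these arcs available (Sections \ref{tablesec} and \ref{kernelsec}). The table is stored in the arcs of the output, and vertices are spent only on naming the pieces and on the entries actually read. The total is $\Ot(kL+k^2/B+kB/L^2)$ vertices, and we take $L=k^{1/4}$ and $B=k^{3/4}$.

The plan of saving vertices by passing through a Boolean encoding has a recent precedent in the randomized kernel with a near-linear number of elements for {\sc $d$-Hitting Set} of Sheng and Xiao \cite{sheng}. Our device is assembled from known tools: batch codes \cite{ikos}, dispersers \cite{tuz}, the simulation of nondeterministic machines by sorting \cite{gs}, and Bene\v{s} networks \cite{benes}.

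We use the definition of a kernel from \cite{cygan}. A {\em kernel} is a polynomial-time algorithm that turns an instance with parameter $k$ into an equivalent instance of the same problem whose size and parameter $k'$ are bounded by a function of $k$. The papers \cite{dgky,dt} require in addition that $k'\le k$. Our exact kernel does not meet this requirement: its $k'$ is proportional to its number of vertices. The approximate kernel keeps the parameter.

Digraphs have no loops or parallel arcs, and $N^-(v)$ is the set of in-neighbors of $v$. The arc $uv$ has {\em tail} $u$ and {\em head} $v$. We assume throughout that $k\ge 2$, that $D$ has at least two vertices, and that all vertices are reachable from $r$, since the other cases are trivial. All out-branchings of $D$ have root $r$, and $\lmax(D)$ is their maximum number of leaves. For $Z\subseteq V(D)-\{r\}$, let $D_Z$ be obtained from $D$ by deleting the arcs with tail in $Z$. We call $Z$ {\em feasible} if every vertex is reachable from $r$ in $D_Z$. Subsets of feasible sets are feasible. The leaves of an out-branching form a feasible set, and a feasible set $Z$ consists of leaves in every out-branching of $D_Z$. This proves the following lemma, which we use without further mention.

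\begin{lemma}
The maximum size of a feasible set is $\lmax(D)$.
\end{lemma}

\section{Hubs and Strands}\label{hubsec}

This section puts the structural results of \cite{dt} into the form that we need.

\begin{definition}\label{decomp}
A {\em decomposition} of $D$ consists of a set $H$ of vertices, called {\em hubs}, with $r\in H$, and a partition of $V(D)-H$ into sequences, called {\em strands}, with the following properties.
\begin{description}
\item[(i)] For each strand $p_1\ldots p_t$ there are hubs $p_0$ and $p_{t+1}$, its {\em anchors}, such that $N^-(p_i)=\{p_{i-1},p_{i+1}\}$ for $1\le i\le t$.
\item[(ii)] At most two arcs go from any one strand to any one hub.
\end{description}
An arc from a vertex of a strand to a hub is an {\em exit} of that strand. The {\em size} of the decomposition is the number of hubs plus the number of strands.
\end{definition}

By (i), consecutive vertices of a strand form a 2-cycle, there are no arcs between different strands, and a strand can be entered only at its two ends. To {\em promote} a strand vertex is to make it a hub. This splits its strand into at most two strands and gives a decomposition whose size is larger by at most two.

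\begin{lemma}\label{two}
A feasible set $Z$ meets each strand in no vertex, one vertex, or two consecutive vertices.
\end{lemma}
\begin{proof}
If $p_i,p_j\in Z$ and $j>i+1$, then no arc of $D_Z$ enters $\{p_{i+1},\ldots,p_{j-1}\}$.
\end{proof}

A vertex $x\neq r$ is a {\em cutvertex} if some vertex of $D-x$ is not reachable from $r$ in $D-x$. The next statement combines Theorems 1 and 2 of \cite{dt}.

\begin{theorem}[\cite{dt}]\label{DT}
Suppose that $D$ has no cutvertex, $r$ has in-degree zero and out-degree at least two, and the out-neighbors of $r$ have in-degree one. Then at most $6\lmax(D)$ vertices have in-degree at least three, and at most $24\lmax(D)$ vertices are heads of arcs that lie in no 2-cycle.
\end{theorem}

We use three reduction rules. The first two are taken from \cite{dt}, and the third is a special case of a rule given there.
\begin{itemize}
\item[(A)] Delete an arc $xy$ if $y=r$, or if $x\ne r$ and $ry$ is an arc.
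\item[(B)] If $x$ is a cutvertex, add the arc $uv$ for all arcs $ux$ and $xv$ with $u\ne v$, and delete $x$.
\item[(C)] Given hubs and strands that satisfy (i), keep for each strand and each hub only the first and the last arc from the strand to the hub.
\end{itemize}

\begin{lemma}\label{normal}
In polynomial time one can compute a digraph $D'$ with $r\in V(D')\subseteq V(D)$ that has the same feasible sets as $D$, together with a decomposition of $D'$ of size at most $62\lmax(D)$.
\end{lemma}
\begin{proof}
Rule A clearly preserves the feasible sets. Consider Rule B. A feasible set $Z$ does not contain $x$, and it stays feasible because paths through $x$ can use the new arcs. Conversely, let $Z$ be feasible after the rule. Replacing each new arc $uv$ by $uxv$ shows that all vertices other than $x$ were reachable in $D_Z$ before the rule. As $x$ is a cutvertex, one of these walks passes through $x$, so $x$ was reachable too.

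Apply Rules A and B as long as possible, and put $\ell=\lmax(D)$. If only two vertices remain, make both of them hubs. Otherwise $r$ has out-degree at least two, since a sole out-neighbor would be a cutvertex, and Theorem \ref{DT} applies. Let $H$ consist of $r$ and the vertices counted in that theorem, so $|H|\le 30\ell+1$. The out-neighbors of $r$ belong to $H$. Since there is no cutvertex, a vertex outside $H$ has exactly two in-neighbors, and it forms a 2-cycle with each of them. Thus the components that remain after deleting $H$ are paths and cycles made of 2-cycles. A cycle would not be reachable from $r$, so they are strands satisfying (i).

Take any out-branching. At most $|H|-1$ strands contain the parent of a hub. In every other strand, a vertex of maximum depth is a leaf. So there are at most $31\ell$ strands, and the size is at most $61\ell+1\le 62\ell$.

Finally apply Rule C, which ensures (ii). Suppose that $p_fs$, $p_is$ and $p_gs$ are arcs from a strand to a hub $s$, with $f<i<g$. Every path from $r$ to $p_i$ passes through $p_f$ or $p_g$. Hence, for any $Z$, no shortest path from $r$ in $D_Z$ uses $p_is$. Therefore Rule C preserves the feasible sets.
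\end{proof}

\section{Few Leaves Lie in the Middle of a Strand}\label{marksec}

In this section we fix a decomposition of $D$ of size $h$. We first show that the exits of a given set of strands can be thinned out so that, with few exceptions, each remaining exit leads to a separate part of the digraph.

\begin{lemma}\label{thin}
Let $Z$ be feasible and let $\W$ be a set of $q$ strands. Let $D_0$ be obtained from $D_Z$ by deleting the exits of the strands in $\W$. There are sets $F_0$ and $F_1$ of these deleted arcs such that
\begin{description}
\item[(i)] every vertex is reachable from $r$ in $D_0+F_0+F_1$;
\item[(ii)] $|F_0|\le 2q$, and the arcs of $F_1$ have distinct heads;
\item[(iii)] each strand outside $\W$ has at most four exits whose tail is not in $Z$ and whose head is the head of an arc of $F_1$.
\end{description}
\end{lemma}
\begin{proof}
Let $T$ be an out-branching of $D_Z$. For each anchor $a$ of a strand in $\W$, put into $F_0$ the last deleted arc on the path of $T$ from $r$ to $a$, if there is one. Then $|F_0|\le 2q$. Let $R$ be the set of vertices reachable from $r$ in $D_0+F_0$.

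The path of $T$ from $r$ to a vertex $v$ of a strand $P$ ends with a subpath that starts at an anchor of $P$ and then stays in $P$. This subpath lies in $D_0$. We deduce, by induction on the depth in $T$, that every anchor $a$ of a strand in $\W$ belongs to $R$. This is clear if the path to $a$ contains no deleted arc. Otherwise let $vs\in F_0$ be the last one. Then $v$ is reachable in $D_0$ from an anchor of smaller depth of a strand in $\W$, and $a$ is reachable in $D_0$ from $s$. It now follows that all vertices of the strands in $\W$ belong to $R$.

Let $X_1,\ldots,X_m$ be the strong components of $D_0-R$ that have no incoming arc in $D_0-R$. No arc of $D_0$ leaves $R$, so no arc of $D_0$ enters any $X_i$. As $Z$ is feasible, some deleted arc enters $X_i$. Put one such arc into $F_1$ for each $i$. The tails of these arcs lie in $R$, and every vertex outside $R$ is reachable in $D_0$ from some $X_i$. This proves (i) and (ii).

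Let $P\notin\W$ be a strand. By Lemma \ref{two}, $P-Z$ consists of at most two intervals, each strongly connected in $D_0$. If such an interval has an exit into $X_i$, then it is contained in $X_i$, because no arc of $D_0$ enters $X_i$. So each interval has exits to at most one head of an arc of $F_1$, and it has at most two exits to that head. This proves (iii).
\end{proof}

For an integer $L\ge 1$ we mark strand vertices as follows.

\begin{quote}
\noindent $\mathcal{M}(D,L)$:
\begin{description}
\item[(1)] Take the hubs one at a time. A hub $s$ picks $L$ of its in-neighbors that lie on strands and have not been picked before, or all of them if there are fewer than $L$. These vertices are the {\em partners} of $s$. Call $s$ {\em full} if it has $L$ partners.
\item[(2)] For each strand $P$, let $\pi_P$ be the number of partners on $P$, and put $c_P=L+2+2\pi_P$.
\item[(3)] If $P$ has at most $4c_P$ vertices, mark all of them. Otherwise mark its first $2c_P$ and its last $2c_P$ vertices. The unmarked vertices form the {\em middle} of $P$.
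\end{description}
\end{quote}

Note that if the tail of an exit is not a partner of any hub, then its head is full.

\begin{theorem}\label{few}
Algorithm $\mathcal{M}(D,L)$ marks at most $12hL$ vertices, and some feasible set of maximum size meets the middles of at most $6h/L^2$ strands.
\end{theorem}
\begin{proof}
We have $4c_P\le 12L+8\pi_P$ and $\sum_P\pi_P\le L|H|$, which gives the first bound.

Among the feasible sets of maximum size choose $Z$ to meet as few middles as possible. Let $\W$ be the set of strands whose middle it meets, and put $q=|\W|$ and $\pi=\sum_{P\in\W}\pi_P$. Apply Lemma \ref{thin}, and let $F=F_0\cup F_1$ and $D_1=D_0+F$.

Fix $P=p_1\ldots p_t$ in $\W$. A vertex of $P$ nearest to $r$ in $D_1$ is an end of $P$, and by symmetry we may assume that it is $p_1$. Divide the last $2c_P$ vertices of $P$ into $c_P$ disjoint pairs of consecutive vertices. We claim that each pair contains the tail of an arc of $F$.

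Suppose that the pair $\{p_j,p_{j+1}\}$ does not, and let $Z'=(Z-P)\cup\{p_j,p_{j+1}\}$. By Lemma \ref{two} we have $|Z'|\ge|Z|$, and $Z'$ meets fewer middles than $Z$. So we get a contradiction if we show that $Z'$ is feasible. Put $b=p_{t+1}$. Since $Z$ meets the middle of $P$, every path of $D_Z$ from $r$ to one of $p_j,\ldots,p_t$ passes through $b$. In particular $b\notin Z$, so $b\notin Z'$, and $p_{j+1},\ldots,p_t$ are reachable from $b$ in $D_{Z'}$. A shortest path from $r$ to $p_1$ in $D_1$ contains no other vertex of $P$, so it lies in $D_{Z'}$. Thus $p_1,\ldots,p_j$ are reachable from $r$ in $D_{Z'}$.

It remains to show that every vertex $x\notin P$, including $b$, is reachable from $r$ in $D_{Z'}$. We use induction on the distance from $r$ to $x$ in $D_1$. Let $x\ne r$, and let $yx$ be the last arc of a shortest path to $x$ in $D_1$. If $y\notin P$, then $y\notin Z'$ and we apply the induction hypothesis to $y$. If $y=p_i$, then $yx\in F$, so $i\notin\{j,j+1\}$ and again $y\notin Z'$. For $i<j$ we already know that $y$ is reachable. For $i>j+1$ the shortest path passes through $b$ before $y$, so $b$ is reachable by induction, and hence so is $y$. This proves the claim.

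At least $c_P-\pi_P=L+2+\pi_P$ of the pairs contain no partner. By the claim, each of these contains the tail of an arc of $F$ with a full head. Let $f$ be the number of arcs of $F_1$ with a full head. Summing over $\W$ gives $q(L+2)+\pi\le |F_0|+f\le 2q+f$, that is,
\[ qL+\pi\le f. \]
These $f$ arcs have distinct heads, which together have $fL$ distinct partners. At most $\pi$ of these partners lie on strands in $\W$. Any other strand contains at most two of them in $Z$, by Lemma \ref{two}, and at most four outside $Z$, by Lemma \ref{thin}(iii). Hence
\[ fL\le\pi+6h. \]
The two inequalities give $qL^2+\pi L\le\pi+6h$, and so $q\le 6h/L^2$.
\end{proof}

If a small loss is acceptable, the middles can simply be contracted.

\begin{theorem}\label{approx}
Given $D$, $r$ and $0<\varepsilon\le 1$, one can compute in polynomial time a digraph $D^*$ with $O(\lmax(D)/\sqrt{\varepsilon})$ vertices such that $\lmax(D^*)\ge(1-\varepsilon)\lmax(D)$. Every out-branching of $D^*$ can be turned in polynomial time into an out-branching of $D$ with at least as many leaves.
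\end{theorem}
\begin{proof}
By Lemma \ref{normal} we may assume that $D$ has a decomposition of size $h\le 62\lmax(D)$. Run $\mathcal{M}(D,L)$ with $L=\lceil\sqrt{744/\varepsilon}\,\rceil$ and contract each middle to one vertex. The resulting digraph $D^*$ has at most $h+12hL$ vertices. Take the feasible set given by Theorem \ref{few} and remove its vertices that lie in middles. At most $12h/L^2\le\varepsilon\lmax(D)$ vertices are removed, and the rest form a feasible set of $D^*$.

In an out-branching of $D^*$, the arc entering a contracted vertex corresponds to an arc entering one end of the middle. Replace the vertex by the directed path through the middle from that end, and attach each of its children to an in-neighbor on this path. The number of leaves does not decrease.
\end{proof}

For the objective $\min\{k,\mbox{number of leaves}\}$ used in \cite{kundu}, this gives a $(1+\varepsilon)$-approximate kernel with $O(k/\sqrt{\varepsilon})$ vertices. Indeed, either the factor 92 approximation algorithm of \cite{dt} finds $k$ leaves, or $\lmax(D)<92k$ and we apply the theorem with $\varepsilon/2$.

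\section{Formulas with Few Clauses for Reading Large Tables}\label{tablesec}

To get an exact kernel from a small value of $L$, we must let a solution inspect a few parts of the middles. This section shows that a CNF formula with few, but long, clauses can do so. Here $\Ot$ hides powers of $\log N$.

We need the explicit dispersers of Ta-Shma, Umans and Zuckerman, in the following weakened form.

\begin{theorem}[\cite{tuz}]\label{disperser}
There is an integer $c$ with the following property. Let $N\ge 4$ and $K\le N$ be powers of two, and let $d=(\log_2N)^c$. In time $N^{O(1)}$ one can construct a bipartite graph with $N$ left vertices, each of degree at most $d$, and $M\ge K/d$ right vertices, such that every set of $K$ left vertices has at least $M/2$ neighbors.
\end{theorem}

The family in the next lemma is a batch code based on replication in the sense of \cite{ikos}. Its derivation from dispersers is standard, and we include it for completeness.

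\begin{lemma}\label{batch}
For $1\le q\le N$ one can construct in time $N^{O(1)}$ a list of $\Ot(q)$ subsets of $\{1,\ldots,N\}$ such that each element lies in $\Ot(1)$ of them, and any $q$ or fewer elements can be assigned to distinct members of the list, each to a member containing it.
\end{lemma}
\begin{proof}
We may assume that $N\ge 4$ is a power of two. For each power of two $K\le q$ take $2d^2$ copies of the graph from Theorem \ref{disperser}, and list the neighborhoods of the right vertices of all copies. Since $M/2\le Kd$, the list has $O(qd^3)$ members. Each element lies in $O(d^3\log N)$ of them.

Given $K$ left vertices of one copy, let each of their neighbors choose an adjacent vertex among them. No vertex is chosen more than $d$ times. So at least $M/(2d)\ge K/(2d^2)$ of the $K$ vertices can be matched to distinct right vertices. Consequently, if fewer than $2K$ elements are unassigned, then the copies for $K$, used one after another, leave fewer than $K$ unassigned. Doing this for the values of $K$ in decreasing order assigns all elements.
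\end{proof}

A {\em verifier} is a fixed nondeterministic program for a random access machine with words of $O(\log N)$ bits and the usual instructions. Its input is a string of bits. It also has access to a list of {\em pages}, which are nonempty strings of words that do not depend on the input. It reads a page by {\em loading} it, that is, by copying all of it into memory, and this takes as many steps as the page has words.

\begin{lemma}\label{pages}
Suppose that a verifier has at most $N$ input bits and at most $N$ pages, that each page has at most $N$ words, and that each computation takes at most $N$ steps. Let $S$ be the total length of the pages. Given the pages, one can construct in time $N^{O(1)}$ a CNF formula $\Phi$ with $\Ot(N)$ variables, $\Ot(N)$ clauses and $\Ot(N+S)$ occurrences of literals, with the following property. The input bits are among the variables, and an input is accepted if and only if it extends to a satisfying assignment of $\Phi$.
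\end{lemma}
\begin{proof}
Divide the pages into $O(\log N)$ classes, where class $j$ contains the pages with at least $2^j$ and fewer than $2^{j+1}$ words. Represent each page of class $j$ by a {\em record} of $b=O(2^j\log N)$ bits that holds its number, its length and its padded content. A computation loads at most $q=\lfloor N/2^j\rfloor$ pages of class $j$. Apply Lemma \ref{batch} with this $q$, and regard the members of the list as sets of records of class $j$.

For each nonempty member $A$ we create a {\em port}. It has a variable $z_y$ for each $y\in A$ and output variables $o_1,\ldots,o_b$. Using $O(|A|)$ auxiliary variables and clauses of bounded length, we require that exactly one $z_y$ is true. Writing $y_i$ for the $i$th bit of $y$, we add for each $i\le b$ the two clauses
\[
\neg o_i\vee\bigvee_{y\in A:\ y_i=1}z_y
\qquad\mbox{and}\qquad
o_i\vee\bigvee_{y\in A:\ y_i=0}z_y .
\]
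They force the output to be the selected record. Thus every port outputs a genuine record, and by Lemma \ref{batch} the ports can simultaneously output all the pages loaded by any one computation.

A port has $O(|A|+b)$ variables and clauses, and $O(|A|b)$ occurrences of literals. In class $j$ there are $\Ot(N/2^j)$ ports, and each record belongs to $\Ot(1)$ of them. So all ports together have $\Ot(N)$ variables and clauses, and $\Ot(S)$ occurrences of literals.

Now change the verifier as follows. Its memory initially holds the input, the outputs of the ports, and a fixed table of the addresses at which these outputs begin. To load a page, it guesses a port, checks that the port shows the right page number, and copies the content from there. An input is accepted by the old verifier if and only if it is accepted by the new one for some setting of the ports.

The new verifier has no pages, starts with $\Ot(N)$ words in memory and takes $\Ot(N)$ steps. It is expressed by a formula of size $\Ot(N)$ in the usual way (see \cite{gs}). Introduce variables for the registers and the memory access of each step, and check each step by a circuit of size $\Ot(1)$. Treat the initial memory as written at time zero, and sort all accesses by address and then by time with a sorting network of $\Ot(N)$ comparators \cite{batcher}. Check that each read returns the value of the preceding access to its address, or zero if there is none. Finally, replace each gate by a variable and a bounded number of clauses, and require acceptance.
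\end{proof}

\section{Kernel for {\sc Rooted Directed $k$-Leaf}}\label{kernelsec}

The verifier will have no time to read the arcs between hubs or the exits of strands without leaves. These arcs will be copied into the output instead. We therefore need to express a formula and a reachability condition together.

Let $G$ be a digraph with a root $\rho$, and let $\Phi$ be a CNF formula whose variables include the vertices of $G-\rho$. A truth assignment is {\em connected} if every true vertex of $G$ is reachable from $\rho$ by a path whose vertices, apart from $\rho$, are all true.

\begin{lemma}\label{back}
Let $\Phi$ have $\nu$ variables, $\mu$ clauses and $\sigma$ occurrences of literals, and let $G$ have $m$ arcs. In polynomial time one can construct a digraph $D'$ with $3\nu+\mu+1$ vertices and at most $m+5\nu+\sigma$ arcs such that $D'$ has an out-branching with root $\rho$ and at least $2\nu+\mu$ leaves if and only if $\Phi$ has a connected satisfying assignment.
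\end{lemma}
\begin{proof}
Add each variable that is not yet a vertex to $G$, with a single arc entering it from $\rho$. This does not change which assignments are connected. To obtain $D'$, add for each variable $x$ two vertices $\bar{x}$ and $c_x$ and the arcs $\rho\bar{x}$, $\bar{x}x$, $xc_x$ and $\bar{x}c_x$. Add also a vertex for each clause, with arcs entering it from its literals. We refer to the vertices $c_x$ and the clause vertices as {\em sinks}.

Given a connected satisfying assignment, let $Z$ consist of the sinks and the false literals, so $|Z|=2\nu+\mu$. In $D'_Z$ each $\bar{x}$ is reached directly from $\rho$, each true $x$ is reached within $G$, each false $x$ is reached from $\bar{x}$, and each sink is reached from a true literal. Hence $Z$ is feasible.

Conversely, let $Z$ be feasible with $|Z|\ge 2\nu+\mu$. Because of $c_x$, it does not contain both $x$ and $\bar{x}$. So it contains all sinks and exactly one literal of each variable. Make the literals outside $Z$ true. Every clause vertex is reachable, so $\Phi$ is satisfied. If $\bar{y}$ is true, then all its out-neighbors lie in $Z$. Therefore a path of $D'_Z$ from $\rho$ to a true variable contains no vertex $\bar{y}$, and it is a path of true vertices in $G$.
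\end{proof}

We now prepare the given instance.

\begin{lemma}\label{prepare}
In polynomial time one can either decide an instance of {\sc Rooted Directed $k$-Leaf}, or replace it by an equivalent instance $(D,r,k)$ with $O(k^2)$ vertices and arcs, together with a decomposition of $D$ such that
\begin{description}
\item[(i)] its size is $O(k^{5/4})$;
\item[(ii)] every strand has $O(k^{3/4})$ exits;
\item[(iii)] some feasible set of maximum size meets at most $372\sqrt{k}$ strands.
\end{description}
\end{lemma}
\begin{proof}
First apply the kernel of \cite{dt}, which decides the instance or leaves $O(k^2)$ vertices and the same $k$. Then apply Lemma \ref{normal}. If the size $h$ of the decomposition exceeds $62k$, the answer is ``YES''. Otherwise there are $O(k^2)$ exits by Definition \ref{decomp}(ii), and $O(k^2)$ arcs in all.

Let $L=\lceil k^{1/4}\rceil$ and $B=\lceil k^{3/4}\rceil$. Run $\mathcal{M}(D,L)$ and promote the $O(k^{5/4})$ marked vertices. Next, scan each middle from one end, counting the exits to the original hubs. Whenever the count, including the exits of the current vertex, exceeds $B$, promote that vertex and reset the count to zero. This makes $O(k^2/B)=O(k^{5/4})$ further promotions, so (i) holds. Each resulting strand has at most $B$ exits to original hubs and at most two to promoted vertices, so (ii) holds.

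The feasible set given by Theorem \ref{few} meets at most $6h/L^2\le 372\sqrt{k}$ middles. By Lemma \ref{two}, it meets at most one of the new strands in each middle. This gives (iii).
\end{proof}

From now on $D$ and its decomposition are as in Lemma \ref{prepare}, and $H$ is the set of hubs. Define a digraph $G_0$ as follows. Its vertices are a root $\rho$, two vertices $v^-$ and $v^+$ for each hub $v$, and a vertex $x_P$ for each strand $P$. Its arcs are
\begin{itemize}
\item $\rho r^-$, and $v^-v^+$ for each hub $v$;
\item $u^+v^-$ for each arc $uv$ of $D$ between hubs;
\item $a^+x_P$ for each anchor $a$ of $P$, and $x_Ps^-$ for each head $s$ of an exit of $P$.
\end{itemize}

Call a set $Z\subseteq V(D)-\{r\}$ a {\em candidate} if it satisfies the conclusion of Lemma \ref{two}, and call a strand {\em cut} if it meets $Z$. Let $P=p_1\ldots p_t$ be cut, and let $p_i$ and $p_j$ be its first and last vertices in $Z$. A vertex $p_l$ is {\em served by} $p_0$ if $p_0\notin Z$ and $l\le i$. It is {\em served by} $p_{t+1}$ if $p_{t+1}\notin Z$ and $l\ge j$. In other words, an anchor serves the vertices that it can reach in $D_Z$ by going along $P$. A pair $(a,s)$ of hubs is a {\em link} if some cut strand has an exit $vs$ such that $v\notin Z$ and $v$ is served by $a$. Let $G_Z$ be obtained from $G_0$ by deleting $v^+$ for each hub $v\in Z$, deleting $x_P$ for each cut strand $P$, and adding the arc $a^+s^-$ for each link $(a,s)$.

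\begin{lemma}\label{links}
A candidate $Z$ is feasible if and only if every vertex of every cut strand is served and every vertex of $G_Z$ is reachable from $\rho$.
\end{lemma}
\begin{proof}
A path of $D_Z$ between two hubs splits into subpaths from a hub $a\notin Z$ to the next hub $s$. Such a subpath is a single arc, or runs through an uncut strand $P$, or runs through a cut strand. These three kinds of subpath exist exactly when $a^+s^-$ is an arc of $G_0$, when $a^+x_Ps^-$ is a path of $G_Z$, and when $(a,s)$ is a link, respectively. So a hub $v$ is reachable from $r$ in $D_Z$ if and only if $v^-$ is reachable from $\rho$ in $G_Z$, and then $v^+$ is reachable if it is present.

The vertices of an uncut strand $P$ are reachable in $D_Z$ exactly when $P$ has a reachable anchor outside $Z$, that is, when $x_P$ is reachable in $G_Z$. A vertex of a cut strand is reachable exactly when it is served by a reachable anchor. The lemma follows.
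\end{proof}

The links depend on $Z$, so we realize them by a network with switches. A Bene\v{s} network \cite{benes} with $n$ inputs and $n$ outputs, where $n$ is a power of two, is an explicit digraph with $O(n\log n)$ vertices and arcs. For any pairing of some inputs with distinct outputs, it contains vertex-disjoint paths from these inputs to their outputs.

Add to $G_0$ such a network with $2|H|\le n<4|H|$. For each hub $v$ reserve two inputs $\alpha_v,\beta_v$ and an output $\omega_v$, and add the arcs $v^+\alpha_v$, $\omega_v\beta_v$ and $\omega_vv^-$. Subdivide each of these arcs, and each arc of the network, by a new vertex called a {\em switch}. Let $G$ be the resulting digraph. It has $O(k^{5/4}\log k)$ vertices and $O(k^2)$ arcs.

The following verifier takes as input a truth value for each vertex of $G-\rho$. Its first page holds $k$, the list of hubs, the length and the anchors of each strand, and a description of the network and the switches. It also has a page for each strand, which holds the number of exits of the strand and, for each exit, the position of its tail and the name of its head.

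\begin{quote}
\noindent $\mathcal{V}$:
\begin{description}
\item[(1)] Load the first page. Check that $r^+$ and all vertices $v^-$ are true, and that at most $372\sqrt{k}$ vertices $x_P$ are false.
\item[(2)] For each strand $P$ with $x_P$ false, guess one vertex or two consecutive vertices of $P$. Let $Z$ consist of the guessed vertices and the hubs $v$ with $v^+$ false. Check that $|Z|\ge k$ and that every vertex of every cut strand is served.
\item[(3)] Load the pages of the cut strands and list the links.
\item[(4)] Give each vertex $v^+$ the label $v$. Guess a label from $H$ for each original vertex of the Bene\v{s} network.
\item[(5)] For each true switch that subdivides an arc $\omega_ss^-$, check that $(a,s)$ is a link, where $a$ is the label of $\omega_s$. For every other true switch, check that the two ends of the subdivided arc have the same label.
\item[(6)] Accept if all checks succeed.
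\end{description}
\end{quote}

The verifier stops as soon as a check fails.

\begin{lemma}\label{correct}
We have $\lmax(D)\ge k$ if and only if $\mathcal{V}$ accepts some connected assignment.
\end{lemma}
\begin{proof}
Suppose that $\mathcal{V}$ accepts a connected assignment, and let $Z$ be the candidate from step 2. The true vertices of $G_0$ are exactly the vertices of $G_Z-\rho$. Consider a path of true vertices from $\rho$ to one of them. Each time it leaves $G_0$, it does so at a vertex $a^+$, and it returns through the switch between some $\omega_s$ and $s^-$. By step 5 the label stays equal to $a$ up to $\omega_s$, and $(a,s)$ is a link. Replacing each such excursion by the arc $a^+s^-$ gives a path in $G_Z$. By Lemma \ref{links}, $Z$ is feasible, and so $\lmax(D)\ge k$.

Now suppose that $\lmax(D)\ge k$, and let $Z$ be as in Lemma \ref{prepare}(iii). By Lemma \ref{links}, $G_Z$ has an out-branching with root $\rho$. Let $\Lambda$ be the set of links whose arcs it uses. Each hub is the second entry of at most one link in $\Lambda$. For each hub $a$ that occurs as a first entry, let $(a,s_1),\ldots,(a,s_m)$ be its links in $\Lambda$. Pair $\alpha_a$ with $\omega_{s_1}$, and pair $\beta_{s_i}$ with $\omega_{s_{i+1}}$ for $1\le i<m$. Over all $a$, no input or output is used twice, so the network contains vertex-disjoint paths for all these pairs.

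The paths belonging to $a$, together with the arcs $a^+\alpha_a$, $\omega_{s_i}\beta_{s_i}$ for $i<m$, and $\omega_{s_i}s_i^-$ for $i\le m$, form a tree directed from $a^+$ to $s_1^-,\ldots,s_m^-$. The trees of different hubs $a$ are disjoint. Make true the vertices of $G_Z-\rho$ and all vertices and switches on these trees, and make all other vertices false. Each link in $\Lambda$ is now realized by a path of true vertices, so the assignment is connected. The verifier accepts it by guessing $Z$ in step 2 and giving the label $a$ to the network vertices on the tree of $a$ in step 4.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
{\sc Rooted Directed $k$-Leaf} has a deterministic kernel with $k^{5/4}(\log k)^{O(1)}$ vertices and $k^2(\log k)^{O(1)}$ arcs.
\end{theorem}
\begin{proof}
Apply Lemma \ref{prepare}. If it decides the instance, output a trivial instance with the same answer. Otherwise construct $G$ and the pages of $\mathcal{V}$. As $D$ has $O(k^2)$ vertices, words of $O(\log k)$ bits suffice. There are $O(k^{5/4})$ pages, of total length $O(k^2)$. The first has length $O(k^{5/4}\log k)$ and the others have length $O(k^{3/4})$.

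We bound the running time of $\mathcal{V}$. Steps 1 and 4 take $O(k^{5/4}\log k)$ steps. In step 2, all vertices of a cut strand are served if and only if its first and last vertices are, so constant time per hub and per strand suffices. Step 3 loads $O(\sqrt{k})$ pages of length $O(k^{3/4})$, and so it takes $O(k^{5/4})$ steps. Step 5 needs one pass through the links, recording each $s$ that has a link matching the label of $\omega_s$, and one pass through the switches.

Thus Lemma \ref{pages} applies with $N=O(k^{5/4}\log k)$ and $S=O(k^2)$. It gives a formula $\Phi$ with $\Ot(k^{5/4})$ variables and clauses and $\Ot(k^2)$ occurrences of literals. By Lemma \ref{correct}, $\Phi$ has a connected satisfying assignment if and only if $\lmax(D)\ge k$. Lemma \ref{back} turns $G$ and $\Phi$ into the required instance. Every step takes deterministic polynomial time.
\end{proof}

By trying every root, we can reduce an $n$-vertex instance of the unrooted problem {\sc Directed $k$-Leaf} to the disjunction of $n$ rooted instances with $\Ot(k^{5/4})$ vertices each.

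\begin{rem}
For no $\delta>0$ can the number of arcs be reduced to $O(k^{2-\delta})$, unless ${\rm NP}\subseteq{\rm coNP/poly}$. Under the same proviso, Jansen and Pieterse \cite{jp} proved that {\sc Dominating Set} on $n$-vertex graphs cannot be compressed in polynomial time to $O(n^{2-\delta})$ bits. Given such a graph, take a root $r$ and two copies $v',v''$ of each vertex $v$. Add all arcs $rv'$, and add $u'v''$ whenever $u$ equals or is adjacent to $v$. The maximum number of leaves is $2n$ minus the domination number, so {\sc Dominating Set} reduces to our problem with $k\le 2n$.
\end{rem}

\section{Open Problems}

The three terms in our bound satisfy $(kL)^2\cdot(k^2/B)\cdot(kB/L^2)=k^5$, so no other choice of $L$ and $B$ gives an exponent below $5/4$. Does {\sc Rooted Directed $k$-Leaf} have a kernel with $k^{1+o(1)}$ vertices? We also do not know whether the bound of Theorem \ref{main} can be attained without increasing the parameter.

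\end{document}
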